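\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{clm}[theo]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}

\title[Multi-solitons outside an arbitrary obstacle]{Multi-solitons with arbitrary bound states and velocities for the focusing Schr\"odinger equation outside an arbitrary obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing energy-subcritical Schr\"odinger equation with Dirichlet conditions outside an arbitrary compact set $\Theta\subset\R^d$. We show that every finite sum of solitary waves with distinct velocities is approached exponentially fast by a solution. The profiles may be excited or degenerate, the velocities may be arbitrarily small, and the obstacle may be rough or trapping. When $\Theta$ is empty, this removes the high speed assumption from the theorem of C\^ote and Le~Coz for power nonlinearities. For one wave we obtain the optimal rate of convergence. In dimension $d\le3$ the solutions are strong, and we classify those which converge uniformly and at an exponential rate in $L^2$. The proof uses a modified mass in place of modulation, momentum and Strichartz estimates.
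\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge1$, let $\Theta\subset\R^d$ be any compact set, possibly empty, and put $\Omega=\R^d\setminus\Theta$. This paper concerns the equation
\begin{equation}\label{NLS}\tag{NLS$_\Omega$}
\begin{cases}
i\partial_tu+\Delta u+f(u)=0&\text{in }[T_0,+\infty)\times\Omega,\\
u=0&\text{on }[T_0,+\infty)\times\partial\Omega,
\end{cases}
\qquad f(u)=|u|^{p-1}u,
\end{equation}
in the whole energy-subcritical range
\begin{equation}\label{range}
1<p<\infty\quad\text{if }d\le2,\qquad 1<p<\tfrac{d+2}{d-2}\quad\text{if }d\ge3.
\end{equation}
A \emph{solution} on an interval $I$ is a function in $L^\infty(I;H^1_0(\Omega))\cap W^{1,\infty}(I;H^{-1}(\Omega))$ which satisfies the equation in $H^{-1}(\Omega)$. Functions on $\Omega$ are always extended by zero to $\R^d$.

Let $U$ be $\R^d$ or $\Omega$, and let $\omega>0$. A \emph{bound state on $U$} with frequency $\omega$ is a nonzero complex-valued solution of
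\begin{equation}\label{eqQ}
-\Delta Q+\omega Q=f(Q)\ \text{ in }U,\qquad Q\in H^1_0(U).
\end{equation}
The positive radial bound state on $\R^d$ is the \emph{ground state}. For $d\ge2$ there are also infinitely many \emph{excited states}, whose linearized operators are poorly understood.

Fix $N\ge1$, frequencies $\omega_j>0$, pairwise distinct velocities $v_j\in\R^d$, and profiles $Q_j\in H^1(\R^d)\setminus\{0\}$, for $1\le j\le N$. Define
\[
\G_j(t)\phi(x)=e^{i(\frac12x\cdot v_j-\frac14|v_j|^2t+\omega_jt)}\phi(x-tv_j),\qquad H_j(t)=\G_j(t)Q_j .
\]
Translations and phases are included in $Q_j$. Fix $\Psi\in C^\infty(\R^d;[0,1])$ which vanishes near $\Theta$ and equals $1$ outside a compact set. Put
\[
(U_j,\Psi_j)=\begin{cases}(\R^d,\Psi)&\text{if }v_j\ne0,\\(\Omega,1)&\text{if }v_j=0,\end{cases}
\qquad R_j=\Psi_jH_j,\qquad R=\sum_{j=1}^NR_j .
\]
Finally let $\kappa=\min(1,p-1)$ and, with $\min\emptyset=+\infty$,
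\[
\delta_*=\min\Big(\{\sqrt{\omega_j}\,|v_j|:v_j\ne0\}\cup\{\kappa\sqrt{\omega_j}\,|v_j-v_l|:j\ne l\}\Big)>0 .
\]
Our main theorem determines exactly which sums $\sum H_j$ occur as asymptotic states.

\begin{theo}\label{main}
Assume \eqref{range}. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $j$, $Q_j$ is a bound state on $U_j$ with frequency $\omega_j$.
\item[(ii)] There are $T_0$ and a solution $u$ of \eqref{NLS} on $[T_0,+\infty)$ such that $u(t)-\sum_jH_j(t)\to0$ in $H^1(\R^d)$ as $t\to+\infty$.
\end{enumerate}
If they hold, then for every $\delta\in(0,\delta_*)$ one can choose $T_0$ and $u$ so that
\[
\Big\|u(t)-\sum_{j=1}^NH_j(t)\Big\|_{H^1(\R^d)}+\|u(t)-R(t)\|_{H^1_0(\Omega)}\le Ce^{-\delta t}\qquad\forall t\ge T_0 .
\]
\end{theo}

For one wave we reach the endpoint $\delta=\delta_*$, with the correct power of $t$.

\begin{theo}\label{sharp}
Assume \eqref{range}. Let $N=1$, $v\ne0$, and let $Q$ be any bound state on $\R^d$ with frequency $\omega$. There are $T_0>0$ and a solution $u$ of \eqref{NLS} such that
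\[
\|u(t)-H(t)\|_{H^1(\R^d)}+\|u(t)-\Psi H(t)\|_{H^1_0(\Omega)}\le C\,t^{-\frac{d-1}2}e^{-\sqrt\omega|v|t}\qquad\forall t\ge T_0 .
\]
This rate is optimal when $Q$ is the ground state. If $\Theta\ne\emptyset$, there is no solution for which the second norm is $o(t^{-\frac{d-1}2}e^{-\sqrt\omega|v|t})$. If $\Theta$ has positive measure, the same is true of the first norm.
\end{theo}

\begin{rem}
By Pohozaev's identity, there is no finite energy bound state on $\R^d$ when $d\geq3$ and $p\ge\frac{d+2}{d-2}$, so \eqref{range} is the full range. If $\Theta$ has positive measure, the ground state does not belong to $H^1_0(\Omega)$. It is then an asymptotic profile if and only if its velocity is nonzero.
\end{rem}

The closest earlier work is that of Landoulsi \cite{La1}, which treats one wave in dimension $3$. Its main theorem concerns the ground state, a smooth strictly convex obstacle and $\frac73<p<5$, and gives the rate $e^{-\delta\sqrt\omega|v|t}$ for some small $\delta>0$. Its second theorem allows any bound state, any smooth obstacle and $2\le p<5$, but requires $|v|$ to be large. Small velocities matter, because they show that the scattering threshold of Killip, Visan and Zhang \cite{KVZ} cannot be raised. Sums of ground states outside a strictly convex obstacle are considered in \cite{La2}, for $p<1+\frac4d$.

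Baker, Li and Murphy \cite{BLM} recently constructed one travelling ground state for the three-dimensional cubic equation with a potential, under restrictions on the frequency and velocity. They note that the functional in \cite{La1} contains the momentum, which the obstacle does not conserve, and that they could not find this point addressed there. Our proof does not use the momentum or any result of \cite{La1}.

On $\R^d$, multi-solitons made of ground states are due to Merle \cite{Mer}, Martel and Merle \cite{MM}, and C\^ote, Martel and Merle \cite{CMM}. Excited states were treated by C\^ote and Le~Coz \cite{CLC} for large relative speeds; see also \cite{LLT}. C\^ote and Martel \cite{CM} obtained arbitrary bound states and speeds for the Klein--Gordon equation, where the unstable modes can be computed from a self-adjoint operator. To our knowledge, the corresponding statement for the Schr\"odinger equation, which is the case $\Theta=\emptyset$ of Theorem \ref{main}, is new.

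In low dimensions we can say more. Let $D(U)=\{g\in H^1_0(U):\Delta g\in L^2(U)\}$, with norm $\|g\|_D=\|g\|_{L^2(U)}+\|\Delta g\|_{L^2(U)}$. For a smooth obstacle this is $H^2\cap H^1_0$. The linearized operator at $Q_j$ is the real-linear operator
\[
A_j=i\big(\Delta-\omega_j+f'(Q_j)\big)\quad\text{with domain }D(U_j).
\]
Let $k$ be the total algebraic multiplicity of the eigenvalues of $A_1,\dots,A_N$ with negative real part. It is finite by Lemma \ref{split}.

\begin{theo}\label{low}
Assume $d\le3$, \eqref{range} and condition {\rm(i)} of Theorem \ref{main}.
\begin{enumerate}
\item[(a)] The solutions in Theorems \ref{main} and \ref{sharp} can be taken in $C([T_0,+\infty);D(\Omega))\cap C^1([T_0,+\infty);L^2(\Omega))$. They conserve mass and energy, and
\[
\|u(t)-R(t)\|_D+\|u(t)-R(t)\|_{L^\infty}\le C\rho(t)^\kappa,
\]
where $\rho(t)$ is the rate in the corresponding theorem.
\item[(b)] There are a real normed space $Y$ of dimension $k$ and uniformly bounded linear maps $\Pi(t):L^2(\Omega)\to Y$ with the following property. For every small $\delta>0$ there are $\eta,T_*>0$ such that, if $T_0\ge T_*$, $\alpha\in Y$ and $\|\alpha\|\le e^{-2\delta T_0}$, then exactly one solution on $[T_0,+\infty)$ satisfies
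\[
\Pi(T_0)(u-R)(T_0)=\alpha,\quad\sup_{t\ge T_0}\|(u-R)(t)\|_{L^\infty}\le\eta,\quad\|(u-R)(t)\|_{L^2}=O(e^{-\delta t}).
\]
Every solution such that $u-R$ tends to $0$ in $L^\infty$, and exponentially in $L^2$, is of this form for $\delta$ small and $T_0$ large.
\end{enumerate}
\end{theo}

For moving ground states, the classical spectral theory \cite{Wei,Gri} gives $k=0$ if $p\le1+\frac4d$ and $k=N$ otherwise. Part (b) then yields uniqueness in the first case and an $N$-parameter family in the second. For results of this kind on $\R^d$, see \cite{DR,Com,CF}.

\begin{rem}
We note three limitations. First, for $d\ge4$ and a general obstacle we only obtain solutions in the weak sense defined above. They are continuous in $H^1_0$ and conserve the energy whenever such solutions are uniquely determined by their initial data \cite[Theorem 3.3.9]{Caz}. By Strichartz estimates, this is so if $\Theta$ is empty, or smooth and strictly convex \cite{Iva}. Second, we do not claim that $\delta_*$ is optimal for $N\ge2$. Third, we do not prove that every solution in Theorem \ref{main}(ii) converges exponentially.
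\end{rem}

\noindent\textbf{Sketch of the proofs.}
We solve a truncated equation backward from a time $n$ and let $n\to\infty$. This compactness scheme comes from \cite{Mer,MM}, and the choice of the final data by Brouwer's theorem comes from \cite{CMM}.

The new ingredient is the linear estimate of Proposition \ref{linear}. A normal form correction of the mass, in the spirit of \cite{Sha}, shows that each group $e^{tA_j}$ is unitary modulo compact operators. Apart from finitely many modes, it therefore grows more slowly than $e^{\delta|t|}$ backward in time. Splittings of this type are known for one soliton \cite{GJLS,LZ}, and for the Klein--Gordon equation with moving potentials \cite{CJ}. Once these modes are controlled, a remainder of size $e^{-\delta t}$ must be weakly small near each wave. The variation of the corrected mass consists of compact terms located near the waves, so the remainder is small in $L^2$. The mass is the same in all Galilean frames and is not affected by the obstacle, which is why no condition on the speeds or on $\Theta$ appears. The energy then controls the gradient.

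Section \ref{S2} contains the spectral theory and deduces Theorems \ref{main} and \ref{sharp} from a uniform estimate, which is proved in Section \ref{S3}. Theorem \ref{low} is proved in Section \ref{S4}. Three technical proofs are left to Appendix \ref{App}.

\medskip
\noindent\textbf{Notation.}
We view $L^2$ as a real Hilbert space, with $(g,h)=\re\int g\bar h$ and norm $\|\cdot\|$. The same brackets denote dualities. Spectra are those of the complexified operators. The real differential
\[
f'(z)\zeta=\tfrac{p+1}2|z|^{p-1}\zeta+\tfrac{p-1}2|z|^{p-3}z^2\bar\zeta
\]
is symmetric, and is locally $\kappa$-H\"older in $z$. Positive constants $C,c$ may depend on $d,p,\Theta,\Psi$, on the waves and on the decay exponent under consideration. Other dependences are shown by subscripts.

\section{Construction of the solution from a uniform estimate}\label{S2}

Unless otherwise stated, we assume condition (i) of Theorem \ref{main}.

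\subsection{Bound states and the approximate solution}
The following facts are classical. We recall their proof in Appendix \ref{App}.

\begin{prop}\label{decay}
A bound state $Q$ on $U$ belongs to $L^\infty\cap C^2(U)$, and for large $|x|$,
\[
|Q|+|\nabla Q|+|\nabla^2Q|\le C|x|^{-\frac{d-1}2}e^{-\sqrt\omega|x|}.
\]
The ground state satisfies $Q\ge c|x|^{-\frac{d-1}2}e^{-\sqrt\omega|x|}$ for large $|x|$. If $d\le3$, then $D(U)$ embeds continuously in $L^\infty$.
\end{prop}

We treat two cases at once:
\begin{itemize}
\item[(A)] $0<\delta<\delta_*$ and $\rho(t)=e^{-\delta t}$;
\item[(B)] $N=1$, $v_1\ne0$, $\delta=\delta_*$ and $\rho(t)=t^{-\frac{d-1}2}e^{-\delta t}$.
\end{itemize}
In both cases $e^{\delta t}\rho(t)$ is nonincreasing. Time is always taken large. Put $e_j=e^{-\sqrt{\omega_j}|x-tv_j|}$. Proposition \ref{decay} gives $|R_j|+|\partial_tR_j|\le Ce_j$ everywhere and $|\nabla R_j|\le Ce_j$ on $\supp\Psi$. It also gives
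\begin{equation}\label{near}
|H_j|+|\nabla H_j|+|\nabla^2H_j|\le C\rho(t)\quad\text{on }\supp(1-\Psi),\quad\text{if }v_j\ne0 .
\end{equation}
In particular $\|R-\sum H_j\|_{H^1(\R^d)}\le C\rho$. Since $|x-tv_j|+|x-tv_l|\ge t|v_j-v_l|$, we have
\begin{equation}\label{inter}
\|(e_je_l)^a\|_{L^q}\le C_{a,q}\,e^{-a\delta t/\kappa}\qquad(j\ne l,\ a>0,\ 1\le q\le\infty).
\end{equation}
Note that $R\in C(\R;D(\Omega))\cap C^1(\R;H^1_0(\Omega))$. Define $\E=i\partial_tR+\Delta R+f(R)$ in $\Omega$.

\begin{lem}\label{error}
We have $\E(t)\in H^1_0(\Omega)$ and $\|\E(t)\|_{H^1}+\|\partial_t\E(t)\|\le C\rho(t)$. In case {\rm(B)}, $\E(t)$ is supported in $\supp(1-\Psi)$.
\end{lem}

\begin{proof}
Since $H_j$ solves the equation on $U_j$,
\[
\E=\sum_j\Big(2\nabla\Psi_j\cdot\nabla H_j+H_j\Delta\Psi_j+(\Psi_j^p-\Psi_j)f(H_j)\Big)+\sum_j\big(|R|^{p-1}-|R_j|^{p-1}\big)R_j .
\]
Both sums vanish outside $\supp\Psi$, because at most one $R_j$ is nonzero there. The first sum is estimated by \eqref{near}. The second is zero if $N=1$. Its first derivatives in $t$ or $x$ have the form $\sum_j(f'(R)-f'(R_j))\partial R_j$. Thus the second sum and its first derivatives are bounded by $C\sum_{j\ne l}e_l^\kappa e_j\le C\sum_{j\neq l}(e_je_l)^\kappa$, and \eqref{inter} applies.
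\end{proof}

\subsection{Spectral theory of the linearized flow}
Let $Q$ be a bound state on $U$ with frequency $\omega$. Write
\[
L=\omega-\Delta,\qquad W=f'(Q),\qquad A=-iL+iW,\qquad A^*\psi=iL\psi-W(i\psi).
\]
The operators $L$, $A$ and $A^*$ have domain $D(U)$. As $W$ is bounded, $A$ generates a strongly continuous group $S(t)$ on $L^2(U)$. The adjoint group $S(t)^*$ is strongly continuous on $L^2(U)$ and on $D(U)$.

\begin{lem}[Correction of the mass]\label{normal}
There is a symmetric operator $B$ on $L^2(U)$, compact from $L^2(U)$ to $H^1_0(U)$, with the following property. If $g\in C(I;L^2(U))$ solves $\partial_tg=Ag+r$ in $D(U)^*$, with $r\in C(I;H^{-1}(U))$, then
\begin{equation}\label{dB}
\frac d{dt}(Bg,g)=(iWg,g)+2(iWg+r,Bg).
\end{equation}
\end{lem}

\begin{proof}
Let $Kg=\frac{p-1}2|Q|^{p-3}Q^2\bar g$. This operator is symmetric and antilinear, and $(iWg,g)=(iKg,g)$. Set
\[
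B=\int_0^\infty e^{-sL}Ke^{-sL}\,ds .
\]
For $s>0$, $Ke^{-sL}$ is compact on $L^2(U)$, because $H^1_0(U)\subset H^1(\R^d)$ and $Q$ is bounded and tends to $0$ at infinity. Also $\|e^{-sL}\|_{L^2\to H^1_0}\le Cs^{-1/2}e^{-\omega s/2}$. Hence $B$ is compact from $L^2$ to $H^1_0$. It is symmetric and antilinear.

For $g,h\in D(U)$, integrating $\frac d{ds}(Ke^{-sL}g,e^{-sL}h)$ gives $(BLg,h)+(Bg,Lh)=(Kg,h)$. Take $h=ig$. Since $(BLg,ig)=(Lg,-iBg)=(iLg,Bg)$, we obtain
\[
2(-iLg,Bg)=-(Kg,ig)=(iWg,g).
\]
Now let $g$ be as in the statement and put $g_\varepsilon=e^{-\varepsilon L}g\in C^1(I;D(U))$. The last identity gives
\[
\frac d{dt}(Bg_\varepsilon,g_\varepsilon)=(iWg_\varepsilon,g_\varepsilon)+2(iWg+r,e^{-\varepsilon L}Bg_\varepsilon).
\]
Integrating in time and letting $\varepsilon\to0$ proves \eqref{dB}.
\end{proof}

\begin{lem}[Spectral splitting]\label{split}
For every $\sigma>0$ there is a projection $P=P^\sigma$ of finite rank on $L^2(U)$, commuting with $S(t)$, such that:
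\begin{enumerate}
\item[(a)] $\ran P$ is the real generalized eigenspace of $A$ for the eigenvalues with real part $\le-\sigma$, and its dimension is bounded independently of $\sigma$;
\item[(b)] for some $\sigma'<\sigma$, $\|S(-s)(1-P)\|_{L^2\to L^2}\le Ce^{\sigma's}$ for all $s\ge0$;
\item[(c)] every $\psi\in\ran P^*$ belongs to $D(U)$ and satisfies $\|\psi\|_{H^1(|x|>a)}\le Ce^{-ca}\|\psi\|$ for $a\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $g(t)=S(t)g_0$ we have $\frac d{dt}\|g\|^2=2(iWg,g)$. By \eqref{dB},
\[
\|g(1)\|^2-\|g_0\|^2=2(Bg(1),g(1))-2(Bg_0,g_0)-4\int_0^1(iWg,Bg)\,dt .
\]
By compactness of $B$ and dominated convergence, the right side tends to $0$ along every weakly null sequence of data. Hence the symmetric operator $S(1)^*S(1)-1$ is compact. As $S(1)$ is invertible, its class in the Calkin algebra is unitary. So $z-S(1)$ is Fredholm for $|z|<1$, and it is invertible for $z=0$. By the analytic Fredholm theorem, the spectrum of $S(1)$ in $\{|z|\le e^{-\sigma}\}$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity.

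Let $P$ be their Riesz projection. It is real and commutes with $S(t)$. The spectral radius of $S(-1)$ on $\ker P$ is less than $e^\sigma$, which proves (b). The spaces $\ran P$ and $\ran P^*$ are finite-dimensional and invariant under $S(t)$ and $S(t)^*$ respectively, so they lie in $D(U)$. Since $S(1)=e^A$ on every finite-dimensional invariant subspace, $\ran P$ is as described in (a).

The form $((L-W)g,g)$ is conserved by $S(t)$ on $D(U)$. On $\ran P$ we have $S(t)\to0$ as $t\to+\infty$, so the form vanishes there. The self-adjoint operator $L-W$ is bounded below and has essential spectrum in $[\omega,\infty)$. Thus $\dim\ran P$ is at most the number of its nonpositive eigenvalues, which is finite. The decay in (c) is proved in Appendix \ref{App}.
\end{proof}

We write $W_j,S_j,B_j,P_j^\sigma$ for these objects when $Q=Q_j$. By (c), $P_j^\sigma$ extends continuously to $H^{-1}(U_j)$. For a function $w$ on $\Omega$ put
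\[
w_j(t)=\G_j(t)^{-1}(\Psi_jw),\qquad\Pi(t)w=\big(P_j^\delta w_j(t)\big)_{1\le j\le N}\in Y:=\prod_j\ran P_j^\delta .
\]
The maps $\G_j(t)^{\pm1}$ are unitary on $L^2$ and uniformly bounded on $H^1$ and $H^2$. Let $\mathbf A=\bigoplus_j A_j$ act on $Y$. We split $Y=Y_0\oplus Y_-$, where the eigenvalues of $\mathbf A$ have real part equal to $-\delta$ on $Y_0$ and less than $-\delta$ on $Y_-$.

\subsection{Compactness argument}
No local theory for \eqref{NLS} is available in our generality. We therefore use the truncated equation
\begin{equation}\label{trunc}
i\partial_tu+\Delta u+f_n(u)=0,\qquad f_n(z)=\min(|z|,n)^{p-1}z,
\end{equation}
with Dirichlet conditions. The map $f_n$ is globally Lipschitz. Hence \eqref{trunc} is globally well posed in $L^2(\Omega)$, and data in $D(\Omega)$ give solutions in $C(\R;D(\Omega))\cap C^1(\R;L^2(\Omega))$ which conserve the mass and the truncated energy \cite[Theorem 3.3.1]{Caz}. This uses only the self-adjointness and the sign of the Dirichlet Laplacian.

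\begin{prop}[Uniform estimate]\label{unif}
There are $\Lambda,T_*>0$ with the following property. Let $T_0\ge T_*$, let $n>T_0$ be an integer, and let $\alpha\in Y_-$ satisfy $\|\alpha\|\le e^{-2\delta T_0}$. Then \eqref{trunc} has a solution $u_n=R+h_n$ such that
\[
\|h_n(n)\|_D\le\rho(n),\qquad\|h_n(t)\|_{H^1}\le\Lambda\rho(t)\quad\forall t\in[T_0,n],
\]
and such that the $Y_-$ component of $\Pi(T_0)h_n(T_0)$ is $\alpha$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{main} and \ref{sharp} assuming Proposition \ref{unif}]
\emph{Step 1: existence.} Fix $T_0$ and $\alpha$, for instance $\alpha=0$. On $[T_0,n]$, the functions $u_n$ are uniformly bounded in $H^1_0(\Omega)$. Since $|f_n(z)|\le|z|^p$, the functions $\partial_tu_n$ are uniformly bounded in $H^{-1}(\Omega)$. By Ascoli's theorem and a diagonal argument, a subsequence satisfies $u_n(t)\rightharpoonup u(t)$ in $H^1_0(\Omega)$ for every $t\ge T_0$, with $u\in L^\infty H^1_0\cap W^{1,\infty}H^{-1}$.

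By Rellich's theorem and the bound $|f_n(z)-f(z)|\le|z|^{p+1}/n$, we have $f_n(u_n(t))\to f(u(t))$ in $L^1_{\rm loc}$. So $u$ solves \eqref{NLS}. Weak lower semicontinuity gives $\|u-R\|_{H^1}\le\Lambda\rho$. Together with \eqref{near}, this proves (i)$\Rightarrow$(ii) and the upper bounds in both theorems. The $Y_-$ component of $\Pi(T_0)(u-R)(T_0)$ is still $\alpha$.

\emph{Step 2: necessity.} Assume (ii) instead of (i). The function $\tilde u=\G_j^{-1}u$ is bounded in $H^1$ and tends to $Q_j$ in $H^1_{\rm loc}$, because the velocities are distinct. If $v_j=0$, then $Q_j\in H^1_0(\Omega)$, as this space is weakly closed. Let $\phi\in C_c^\infty(U_j)$. For large $t$ we have $\G_j(t)\phi\in C_c^\infty(\Omega)$, and so
\[
\frac d{dt}(\tilde u,i\phi)=(\Delta\tilde u-\omega_j\tilde u+f(\tilde u),\phi)\longrightarrow(\Delta Q_j-\omega_jQ_j+f(Q_j),\phi).
\]
Since $(\tilde u,i\phi)$ is bounded, the limit is zero. This is (i).

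\emph{Step 3: optimality.} Consider case (B), with $Q$ the ground state. On each compact subset of $\R^d$, $|H(t)|$ is comparable to $\rho(t)$, and its first derivatives are $O(\rho(t))$. If $\Theta$ has positive measure, then $\|u-H\|_{L^2(\R^d)}\ge\|H\|_{L^2(\Theta)}\ge c\rho$.

Now let $\Theta\ne\emptyset$, and suppose that $\|u-\Psi H\|_{H^1}=o(\rho)$. Along a subsequence, $H(n+t,x)/\rho(n)$ converges locally uniformly to a function $Z$. On each compact subset of $\R^d$, $|Z(t)|$ is comparable to $e^{-\delta t}$ for $t\ge0$. Also $u(n+t,x)/\rho(n)\to\Psi Z$ in $L^2_{\rm loc}$. After division by $\rho(n)$, the terms $f(H)$ and $f(u)$ are $O(\rho(n)^{p-1})$ in $L^1_{\rm loc}$. Hence $Z$ solves the free Schr\"odinger equation on $\R^d$. The function $\Psi Z$ solves it on $\Omega$, and therefore on $\R^d$, since it vanishes near $\Theta$. Then $(1-\Psi)Z$ is a nonzero free solution whose $L^2$ norm tends to zero. This contradicts conservation of mass.
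\end{proof}

\section{Proof of the uniform estimate}\label{S3}

\subsection{A linear estimate}
Let $w,G\in C(I;L^2(\Omega))$ satisfy
\begin{equation}\label{lin}
\partial_tw=i\Delta w+if'(R)w+G\quad\text{in }D(\Omega)^* .
\end{equation}
By Galilean and gauge invariance, $w_j=\G_j^{-1}(\Psi_jw)$ solves
\begin{equation}\label{wj}
\partial_tw_j=A_jw_j+r_j,\qquad r_j=\G_j^{-1}\Big(\Psi_jG+i\Psi_j\big(f'(R)-f'(H_j)\big)w-i[\Delta,\Psi_j]w\Big).
\end{equation}
For small $c>0$ and large $t$, we have $\Psi_j=1$ and $|f'(R)-f'(H_j)|\le Ce^{-ct}$ on the ball $|x-tv_j|\le ct$. Moving the commutator onto the test function, we get
\begin{equation}\label{rj}
|(r_j,\phi)|\le|(G,\Psi_j\G_j\phi)|+C\|w\|\big(e^{-ct}\|\phi\|+\|\phi\|_{H^1(|x|>ct)}\big)\qquad\forall\phi\in H^1_0(U_j).
\end{equation}
Each $H_j$ tends uniformly to zero outside its own ball, so we also have
\begin{equation}\label{pot}
\Big\|f'(R)-\sum_j\Psi_j^2f'(H_j)\Big\|_{L^\infty}\longrightarrow0\quad\text{as }t\to+\infty .
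\end{equation}

\begin{prop}\label{linear}
For every $\sigma>0$ there are $C,T_1>0$ with the following property. Let $T_1\le T\le T'<\infty$, and let $\mu>0$ be continuous on $[T,T']$, with $e^{\sigma t}\mu(t)$ nonincreasing. Suppose that \eqref{lin} holds on $[T,T']$, that $\|w(T')\|\le\mu(T')$, and that
\[
\|G\|_{H^{-1}(\Omega)}+|(G,w)|^{1/2}+\sum_j\|P_j^\sigma w_j\|\le\mu\quad\text{on }[T,T'].
\]
Then $\|w\|\le C\mu$ on $[T,T']$.
\end{prop}

\begin{proof}
Let $m=\max_{[T,T']}\|w\|/\mu$. We may assume $m\ge1$. A precompact set $\mathcal K\subset H^1_0(U_j)$ has uniformly small tails. Hence \eqref{rj} gives
\begin{equation}\label{rK}
\sup_{\phi\in\mathcal K}|(r_j(t),\phi)|\le\big(C_{\mathcal K}+\varepsilon_{\mathcal K}(T_1)\,m\big)\mu(t),\qquad\varepsilon_{\mathcal K}(T_1)\to0\ \text{ as }T_1\to\infty .
\end{equation}

\emph{Step 1: weak smallness near each wave.} Fix $\phi\in D(U_j)$ and $s_0>0$. For $t\in[T,T']$ let $s_1=\min(s_0,T'-t)$. Differentiating $(w_j(t+s),S_j(-s)^*\phi)$ in $s$ gives
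\[
(w_j(t),\phi)=\big(S_j(-s_1)w_j(t+s_1),\phi\big)-\int_0^{s_1}\big(r_j(t+s),S_j(-s)^*\phi\big)\,ds .
\]
If $s_1=s_0$, then Lemma \ref{split}(b) and the inequality $\mu(t+s_0)\le e^{-\sigma s_0}\mu(t)$ give
\[
\|S_j(-s_1)w_j(t+s_1)\|\le\big(Ce^{(\sigma'-\sigma)s_0}m+C_{s_0}\big)\mu(t).
\]
If $s_1<s_0$, then $t+s_1=T'$, and the same bound follows from $\|w(T')\|\le\mu(T')$. To the integral we apply \eqref{rK}, with the compact set $\mathcal K=\{S_j(-s)^*\phi:0\le s\le s_0\}$. Given $\varepsilon>0$, we choose first $s_0$ and then $T_1$ large, and obtain
\[
|(w_j(t),\phi)|\le(\varepsilon m+C_{\varepsilon,\phi})\mu(t).
\]
Let $\eta\in(0,1)$. As $B_j$ is compact and $D(U_j)$ is dense, there is a finite set $\mathcal F\subset D(U_j)$ such that $\|B_jg\|\le\frac\eta2\|g\|+\sum_{\phi\in\mathcal F}|(g,\phi)|$ for all $g\in L^2(U_j)$. Therefore, for $T_1$ large depending on $\eta$,
\begin{equation}\label{Bw}
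\|B_jw_j\|\le(\eta m+C_\eta)\mu\quad\text{on }[T,T'].
\end{equation}

\emph{Step 2: the corrected mass.} Put $\mathcal M=\|w\|^2-2\sum_j(B_jw_j,w_j)$. By \eqref{lin} and \eqref{pot},
\[
\frac d{dt}\|w\|^2=2(if'(R)w,w)+2(G,w)=2\sum_j(iW_jw_j,w_j)+2(G,w)+o(1)\|w\|^2,
\]
where $o(1)\to0$ as $T_1\to\infty$. By \eqref{dB}, the sum cancels in the derivative of $\mathcal M$:
\[
\mathcal M'=2(G,w)+o(1)\|w\|^2-4\sum_j(iW_jw_j+r_j,B_jw_j).
\]
We use \eqref{Bw} for the terms containing $W_j$. For those containing $r_j$ we use \eqref{rK}, with $\mathcal K$ the image of the unit ball of $L^2$ under $B_j$. For $T_1$ large this gives
\[
|\mathcal M'|\le(C\eta m^2+C_\eta m)\mu^2,
\]
with $C$ independent of $\eta$. Moreover $|\mathcal M(T')|\le C\mu(T')^2$ and $\int_t^{T'}\mu^2\le\mu(t)^2/(2\sigma)$. Integrating, and using \eqref{Bw} once more, we find
\[
\|w(t)\|^2\le(C\eta m^2+C_\eta m)\mu(t)^2 .
\]
Thus $m^2\le C\eta m^2+C_\eta m$. Fixing $\eta$ with $C\eta\le\frac12$ bounds $m$.
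\end{proof}

\subsection{Bootstrap argument}
We take $T_*\ge\|R\|_{L^\infty_{t,x}}+1$ and drop the index $n$ from $h_n$. The function $u=R+h$ solves \eqref{trunc} if and only if $h$ solves \eqref{lin} with
\[
G=i(\NN+\E),\qquad\NN=f_n(R+h)-f(R)-f'(R)h .
\]
Where $|h|\le1$ we have $f_n(R+h)=f(R+h)$. Treating the cases $|h|\le1$ and $|h|>1$ separately, we get $|\NN|\le C(|h|^{1+\kappa}+|h|^p)$, uniformly in $n$. As $2+\kappa\le p+1$, Sobolev's inequality yields
\begin{equation}\label{NL}
\|\NN\|_{H^{-1}}\le C\|h\|_{H^1}^{1+\kappa}\qquad\text{if }\|h\|_{H^1}\le1 .
\end{equation}
The constant $\Lambda\ge4$ will be fixed below, and $T_*$ is then taken large depending on $\Lambda$. Constants $C$ do not depend on $\Lambda$, $T_0$ or $n$.

\subsubsection{The finite-dimensional modes and the final data}
Write $y(t)=\Pi(t)h(t)=y_0(t)+y_-(t)\in Y_0\oplus Y_-$. For $\psi\in\ran(P_j^\delta)^*$ we have
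\[
|(i\E,\Psi_j\G_j\psi)|\le Ce^{-(\delta+c)t}\|\psi\| .
\]
In case (A), this follows from Lemma \ref{error} applied with an exponent in $(\delta,\delta_*)$. In case (B), it follows from the size and support of $\E$ and Lemma \ref{split}(c). Combining it with \eqref{wj}, \eqref{rj}, \eqref{NL} and Lemma \ref{split}(c), we find $\gamma\in(0,\delta/2]$, independent of $\Lambda$, such that
\begin{equation}\label{ode}
\|y'(t)-\mathbf Ay(t)\|\le C_\Lambda e^{-(\delta+2\gamma)t}\qquad\text{whenever }\|h(t)\|_{H^1}\le\Lambda\rho(t).
\end{equation}
Decrease $\gamma$ so that the eigenvalues of $\mathbf A$ on $Y_-$ have real part less than $-\delta-2\gamma$. Put $\nu=\delta+\gamma$. There is a scalar product on $Y_-$, with norm $|\cdot|$, such that
\begin{equation}\label{A}
\langle\mathbf Az,z\rangle\le-(\nu+\gamma)|z|^2\quad(z\in Y_-).
\end{equation}
On $Y_0$ we have $\|e^{-s\mathbf A}\|\le Ce^{\nu s}$ for $s\ge0$.

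By density, there are linear maps $J_j:\ran P_j^\delta\to C_c^\infty(U_j)$ with $P_j^\delta J_j=\mathrm{Id}$. As the velocities are distinct, the map $z\mapsto\Pi(n)\sum_j\G_j(n)J_jz_j$ tends to the identity of $Y$ as $n\to\infty$. Inverting it, we obtain for $\beta\in Y_-$, $|\beta|\le1$, final data $h(n)\in C_c^\infty(\Omega)$ which are linear in $\beta$ and satisfy
\begin{equation}\label{data}
y_0(n)=0,\qquad y_-(n)=e^{-\nu n}\beta,\qquad\|h(n)\|_{H^1}\le\|h(n)\|_D\le Ce^{-\nu n}\le\rho(n).
\end{equation}
Let $R+h$ be the global solution of \eqref{trunc} with these data. Define
\[
\theta(t)=e^{2\nu t}|y_-(t)|^2,\qquad\tau(\beta)=\min\{T\in[T_0,n]:\theta\le1\text{ on }[T,n]\}.
\]

\subsubsection{Control of the remainder}
The energy estimate needs the following bound.

\begin{clm}\label{claim}
Uniformly in $n$,
\[
|(\NN,\partial_tR)|\le C\big(\|h\|\,\|h\|_{H^1}+\|h\|_{H^1}^{p+1}+\rho^2\big).
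\]
\end{clm}

For $p\ge2$ this is immediate, since $|\NN|\le C(|h|^2+|h|^{p+1})$ and $\partial_tR$ is bounded. For $p<2$, $\NN$ is not quadratic near the zeros of $R$. That case is proved in Appendix \ref{App}.

\begin{lem}\label{boot}
If $\Lambda$ and then $T_*$ are large enough, $\|h\|_{H^1}\le\Lambda\rho$ on $[\tau(\beta),n]$.
\end{lem}

\begin{proof}
Assume that $\|h\|_{H^1}\le\Lambda\rho$ on $[T,n]\subset[\tau(\beta),n]$. By \eqref{data} and continuity, it suffices to improve $\Lambda$ to $\Lambda/2$ on this interval.

\emph{Step 1: the $L^2$ norm.} By \eqref{ode} and \eqref{data},
\[
\|y_0(t)\|\le C_\Lambda\int_t^ne^{\nu(s-t)}e^{-(\nu+\gamma)s}\,ds\le C_\Lambda e^{-(\nu+\gamma)t}.
\]
Since $\theta\le1$ and $\nu>\delta$, it follows that $\|y\|\le\rho$ for $T_*$ large. By \eqref{NL} and Lemma \ref{error}, $\|G\|_{H^{-1}}\le C(\Lambda\rho)^{1+\kappa}+C\rho\le C\rho$. Hence $|(G,h)|\le C\Lambda\rho^2$. Proposition \ref{linear}, with $\sigma=\delta$ and $\mu=C\Lambda^{1/2}\rho$, gives
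\begin{equation}\label{L2}
\|h\|\le C\Lambda^{1/2}\rho\quad\text{on }[T,n].
\end{equation}

\emph{Step 2: the gradient.} Let $F_n(z)=\int_0^{|z|}f_n(s)\,ds$ and
\[
\mathcal H=\frac12\|\nabla h\|^2-\int\Big(F_n(R+h)-F_n(R)-\re\big(f(R)\bar h\big)\Big)dx .
\]
The integral is $O(\|h\|^2+\|h\|_{H^1}^{p+1})$, and $|\mathcal H(n)|\le C\rho(n)^2$. Put $Z=\Delta h+f_n(R+h)-f(R)$, so that $\partial_th=i(Z+\E)$. As $h\in C(\R;D(\Omega))\cap C^1(\R;L^2)$, we may differentiate:
\[
\mathcal H'=-(Z,\partial_th)-(\NN,\partial_tR)=-(Z,i\E)-(\NN,\partial_tR).
\]
Here $|(Z,i\E)|\le\|Z\|_{H^{-1}}\|\E\|_{H^1_0}\le C\Lambda\rho^2$. Claim \ref{claim} and \eqref{L2} then give $|\mathcal H'|\le C\Lambda^{3/2}\rho^2$ for $T_*$ large. Integrating from $t$ to $n$ and using \eqref{L2}, we obtain
\[
\|h(t)\|_{H^1}^2\le C\Lambda^{3/2}\rho(t)^2 .
\]
It remains to fix $\Lambda$ with $C\Lambda^{3/2}\le\Lambda^2/4$.
\end{proof}

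\subsection{Topological argument}
Suppose that $\theta(t)=1$ for some $t\in[\tau(\beta),n]$. Lemma \ref{boot}, \eqref{ode} and \eqref{A} give, for $T_*$ large,
\[
\theta'(t)\le-2\gamma+C_\Lambda e^{-\gamma t}<0 .
\]
Consequently $\theta<1$ on $(\tau(\beta),n]$. If $\tau(\beta)>T_0$, then $\theta(\tau(\beta))=1$ and $\theta>1$ immediately to the left of $\tau(\beta)$. By well-posedness in $L^2$, $y_-$ depends continuously on $\beta$, uniformly on $[T_0,n]$. These facts show that $\tau$ is continuous, and that $\tau(\beta)=n$ when $|\beta|=1$.

The map $\beta\mapsto e^{\nu\tau(\beta)}y_-(\tau(\beta))$ is therefore continuous from the closed unit ball of $Y_-$ to itself, and is the identity on the sphere. By Brouwer's theorem it is onto. Since $\nu<2\delta$, we have $|e^{\nu T_0}\alpha|<1$ for $T_*$ large. Let $\beta$ be a preimage of $e^{\nu T_0}\alpha$. Then $\theta(\tau(\beta))<1$, which forces $\tau(\beta)=T_0$ and $y_-(T_0)=\alpha$. If $Y_-=\{0\}$, this conclusion holds trivially with $\beta=0$. Lemma \ref{boot} and \eqref{data} now give Proposition \ref{unif}.\qed

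\section{Regularity and classification in dimension at most three}\label{S4}

\begin{proof}[Proof of Theorem \ref{low}]
\emph{Step 1: regularity.} Let $h=h_n$ be given by Proposition \ref{unif}, with $\Lambda$ now fixed. By Proposition \ref{decay}, $h$ is continuous in $L^\infty$ and $\|h(n)\|_{L^\infty}\le C\rho(n)$. Let $\eta\in(0,1)$ and assume that $\|h\|_{L^\infty}\le\eta$ on $[T,n]\subset[T_0,n]$. On this interval $f_n(R+h)=f(R+h)$, and this function is $C^1$ in time with values in $L^2$. So $g=\partial_th$ solves \eqref{lin} with
\[
G=i\big(f'(R+h)-f'(R)\big)(g+\partial_tR)+i\partial_t\E .
\]
Let $m=\max_{[T,n]}\|g\|/\rho^\kappa$. By H\"older's inequality and Lemma \ref{error},
\[
\|G\|\le C\eta^\kappa\|g\|+C\|h\|^\kappa\|\partial_tR\|_{L^{2/(1-\kappa)}}+C\rho\le C(\eta^\kappa m+1)\rho^\kappa .
\]
The equation for $h$ gives $\|g(n)\|\le C\rho(n)$ and $\|P_j^{\kappa\delta}g_j\|\le C\|g\|_{H^{-1}}\le C\rho$. Proposition \ref{linear}, with $\sigma=\kappa\delta$ and $\mu$ a multiple of $\rho^\kappa$, yields
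\[
m\le C\big(\eta^{\kappa/2}m+m^{1/2}+1\big).
\]
Fixing $\eta$ small, we get $m\le C$. The equation for $h$ then gives
\[
\|h\|_{L^\infty}\le C\|h\|_D\le C\rho^\kappa\quad\text{on }[T,n].
\]
For $T_*$ large the right side is at most $\eta/2$. By continuity, the bound holds on all of $[T_0,n]$.

It passes to the limit $u$ constructed in Section \ref{S2}. In particular $u$ is bounded, so it solves \eqref{trunc} for large $n$, with $u(T_0)\in D(\Omega)$. The properties of \eqref{trunc} give (a).

\emph{Step 2: classification.} By Lemma \ref{split}(a), there is $\sigma_0>0$ such that every eigenvalue of the $A_j$ with negative real part has real part less than $-\sigma_0$. Let $\delta<\min(\sigma_0,\delta_*)$. Then $Y=Y_-$ has dimension $k$, the objects $Y$ and $\Pi$ do not depend on $\delta$, and $\|e^{s\mathbf A}\|\le Ce^{-\sigma_0s}$ for $s\ge0$. For any given $\eta>0$, the existence statement in (b) follows from Section \ref{S2} and Step 1 when $T_*$ is large.

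Let $u$ and $\tilde u$ be two solutions as in (b), with the same $\alpha$. Put $w=u-\tilde u$ and $m=\sup_{t\ge T_0}e^{\delta t/2}\|w(t)\|<\infty$, and suppose that $m>0$. The function $w$ solves \eqref{lin} with
\[
G=i\big(f(u)-f(\tilde u)-f'(R)w\big),\qquad\|G\|\le C\eta^\kappa\|w\| .
\]
Let $y=\Pi w$, so that $y(T_0)=0$. By \eqref{rj} and Lemma \ref{split}(c), $\|y'-\mathbf Ay\|\le C(\eta^\kappa+e^{-cT_0})\|w\|$. Integrating forward from $T_0$ gives
\[
\|y(t)\|\le C(\eta^\kappa+e^{-cT_0})\,m\,e^{-\delta t/2}.
\]
Proposition \ref{linear} on $[T_0,T']$, with $\sigma=\delta/2$, now gives
\[
e^{\delta t/2}\|w(t)\|\le C(\eta^{\kappa/2}+e^{-cT_0})m+Ce^{\delta T'/2}\|w(T')\|\qquad(T_0\le t\le T').
\]
The last term tends to $0$ as $T'\to\infty$. For $\eta$ small and $T_*$ large we obtain $m\le m/2$, a contradiction. Hence $u=\tilde u$.

Finally, suppose that $\|u-R\|_{L^\infty}\to0$ and $\|u-R\|=O(e^{-at})$ for some $a>0$. If $2\delta<a$ and $T_0$ is large, then $\alpha=\Pi(T_0)(u-R)(T_0)$ has norm at most $e^{-2\delta T_0}$, and $u$ satisfies the three conditions in (b).
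\end{proof}

\appendix
\section{Proofs of the technical results}\label{App}

\begin{proof}[Proof of Proposition \ref{decay}]
Let $\Gamma>0$ be the kernel of $(\omega-\Delta)^{-1}$ on $\R^d$. It is comparable to $|x|^{-\frac{d-1}2}e^{-\sqrt\omega|x|}$ for $|x|\ge1$. On any open set $U$, the maximum principle gives $|(\omega-\Delta_U)^{-1}g|\le\Gamma*|g|$ for the Dirichlet Laplacian $\Delta_U$. If $d\le3$, then $\Gamma\in L^2$, and the embedding $D(U)\subset L^\infty$ follows.

A bound state satisfies $|Q|\le\Gamma*|Q|^p$. By \eqref{range}, the usual bootstrap with Young's inequality, starting from $Q\in L^{p+1}$, shows that $Q$ is bounded and tends to $0$ at infinity. Kato's inequality and comparison outside a large ball give $|Q|\le C_ae^{-a|x|}$ for every $a<\sqrt\omega$. Choose $a$ with $pa>\sqrt\omega$ and insert this bound into $|Q|\le\Gamma*|Q|^p$. This gives the stated bound on $Q$. Interior gradient and Schauder estimates give the regularity and the bounds on the derivatives. For the ground state, the lower bound follows from $Q=\Gamma*Q^p$.
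\end{proof}

\begin{proof}[Proof of Lemma \ref{split}{\rm(c)}]
Let $\mathcal B$ be a basis of $\ran P^*$, and put $\Sigma(a)=\sum_{\psi\in\mathcal B}\|\psi\|_{H^1(|x|>a)}^2$. For $\psi\in\mathcal B$ and $t\ge0$, the function $\psi(t)=S(t)^*\psi$ is a combination of elements of $\mathcal B$ with coefficients $O(e^{-\sigma t/2})$. Let $\chi$ be a Lipschitz cutoff which equals $0$ for $|x|\le a$ and $1$ for $|x|\ge a+\ell$, with $|\nabla\chi|\le1/\ell$. Then
\[
\frac d{dt}\big(\chi\psi(t),\psi(t)\big)=2\big(i\nabla\psi(t),\psi(t)\nabla\chi\big)-2\big(W(i\psi(t)),\chi\psi(t)\big).
\]
Integrating over $t\ge0$ gives
\[
\|\psi\|_{L^2(|x|>a+\ell)}^2\le C\Big(\ell^{-1}+\sup_{|x|>a}|Q|^{p-1}\Big)\Sigma(a).
\]
Since $A^*$ preserves $\ran P^*$, we have $|\Delta\psi|\le C\sum_{\psi'\in\mathcal B}|\psi'|$ in $U$. Caccioppoli's inequality therefore gives
\[
\Sigma(a+\ell+1)\le C\sum_{\psi\in\mathcal B}\|\psi\|^2_{L^2(|x|>a+\ell)},
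\]
with $C$ independent of $a$ and $\ell$. Fixing $\ell$ large, we get $\Sigma(a+\ell+1)\le\frac12\Sigma(a)$ for all large $a$. Iterating this inequality gives the exponential decay.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim} for $1<p<2$]
We show that $\NN$ has a quadratic bound when tested against translations and phase rotations of $R$, and that $\partial_tR$ is of this form up to a small error.

\emph{Step 1: translations and phase rotations.} For complex numbers write $z\cdot\zeta=\re(z\bar\zeta)$. For $|z|\le\|R\|_{L^\infty_{t,x}}$ and $\zeta\in\mathbb C$, let
\[
\Phi(z,\zeta)=F_n(z+\zeta)-F_n(z)-F_n(\zeta)-f(z)\cdot\zeta .
\]
Its real gradients are
\[
\Phi_z=f_n(z+\zeta)-f(z)-f'(z)\zeta,\qquad\Phi_\zeta=f_n(z+\zeta)-f(z)-f_n(\zeta).
\]
We have $|\Phi_\zeta|\le C|\zeta|$, uniformly in $n$. For $|\zeta|\le1$ this holds because $f$ is locally Lipschitz. For $|\zeta|\ge1$ it follows from $|f_n(z+\zeta)-f_n(\zeta)|\le C|\zeta|^{p-1}$. As $\Phi(z,0)=0$, we also have $|\Phi|\le C|\zeta|^2$.

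Evaluate these functions at $(R,h)$, so that $\Phi_z=\NN$. Gauge invariance of $\Phi$ and the chain rule give
\[
\NN\cdot iR=-\Phi_\zeta\cdot ih,\qquad\NN\cdot\nabla R=\nabla\big[\Phi(R,h)\big]-\Phi_\zeta\cdot\nabla h .
\]
Let $b$ be a bounded Lipschitz real vector field and $\lambda$ a bounded real function. An integration by parts yields
\begin{equation}\label{ibp}
|(\NN,-b\cdot\nabla R+i\lambda R)|\le C\big(\|b\|_{W^{1,\infty}}+\|\lambda\|_{L^\infty}\big)\|h\|\,\|h\|_{H^1}.
\end{equation}

\emph{Step 2: decomposition of $\partial_tR$.} Put
\[
\lambda_j=\omega_j+\tfrac14|v_j|^2,\qquad\chi_j=\frac{e_j}{\sum_le_l},\qquad b=\Psi\sum_l\chi_lv_l,\qquad\lambda=\sum_l\chi_l\lambda_l .
\]
The norms of $b$ and $\lambda$ in \eqref{ibp} are bounded uniformly in $t$. Since $\partial_tH_j=-v_j\cdot\nabla H_j+i\lambda_jH_j$,
\[
X:=\partial_tR+b\cdot\nabla R-i\lambda R=\sum_j\Big((b-v_j)\cdot\nabla R_j+i(\lambda_j-\lambda)R_j+(v_j\cdot\nabla\Psi_j)H_j\Big).
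\]
Here $b-v_j=\Psi\sum_{l\ne j}\chi_l(v_l-v_j)-(1-\Psi)v_j$, and $\chi_le_j\le(e_je_l)^{1/2}$ for $l\ne j$. With \eqref{near}, this gives
\[
|X|\le C\sum_{j\ne l}(e_je_l)^{1/2}+C\rho\,\mathbf 1_{\supp(1-\Psi)} .
\]
As $\kappa=p-1$, we have $\frac1{2\kappa}\ge2-p$. So \eqref{inter} gives $\|X\|_{L^{2/(2-p)}}\le C\rho^{2-p}$. Finally $|\NN|\le C|h|^p$, and hence
\[
|(\NN,X)|\le C\|h\|^p\rho^{2-p}\le C(\|h\|^2+\rho^2).
\]
Together with \eqref{ibp}, this proves the claim.
\end{proof}

\end{document}
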